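\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm,booktabs}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Potential-independent mass bounds for all higher radial and orbital excitations of charmed mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for highly excited charmed mesons depend on the assumed screening of the confining potential and on fitted parameters. We derive mass inequalities that depend on neither. They hold for the spin-independent Hamiltonian with relativistic kinetic energy and arbitrary quark masses. If the potential is increasing and concave in $r^\beta$, with $0<\beta\le2$, the orbital gaps $\delta_L$ satisfy $\delta_L\le\sqrt{(2L+1+\beta)/(2L+3)}\,\delta_{L-1}$. Moreover, the $n$th radial excitation with orbital angular momentum $L$ lies no higher than the lowest level with orbital angular momentum $L+2n$. The measured $1P$ and $1D$ masses therefore bound the whole higher spectrum. For every potential concave in $r$, the spin-averaged masses obey $M(2P)\le M(1F)\le3069\pm22$ MeV. This limit cuts through the range of current $1F$ predictions and disfavors the $1F$ and $2P$ assignments of $D_2^*(3000)$.
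\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The lower part of the charmed meson family is now well mapped. All four $1P$ states, both $2S$ states and three of the four $1D$ states have candidates with measured spin and parity \cite{PDG,LHCb16,LHCb20}; see Table~\ref{data}. The structures $D_J(3000)$, $D_J^*(3000)$ \cite{LHCb13} and $D_2^*(3000)$ \cite{LHCb16} still have no accepted assignment.

\begin{table}[htbp]
\caption{Masses of the observed excited charmed mesons \cite{PDG}, in MeV.}\label{data}
\begin{tabular}{cccc@{\qquad}cccc}
\toprule
State & $J^P$ & Multiplet & Mass & State & $J^P$ & Multiplet & Mass\\ \midrule
$D_0^*(2300)$ & $0^+$ & $1P$ & $2343\pm10$ & $D_1^*(2600)$ & $1^-$ & $2S$ & $2627\pm10$\\
$D_1(2430)$ & $1^+$ & $1P$ & $2412\pm9$ & $D_1^*(2760)$ & $1^-$ & $1D$ & $2781\pm22$\\
$D_1(2420)$ & $1^+$ & $1P$ & $2422.1\pm0.6$ & $D_2(2740)$ & $2^-$ & $1D$ & $2747\pm6$\\
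$D_2^*(2460)$ & $2^+$ & $1P$ & $2461.1\pm0.8$ & $D_3^*(2750)$ & $3^-$ & $1D$ & $2763.1\pm3.2$\\
$D_0(2550)$ & $0^-$ & $2S$ & $2549\pm19$ & $D_2^*(3000)$ & $2^+$ & ? & $3214\pm57$\\
\bottomrule
\end{tabular}
\end{table}

Song, Chen, Liu and Matsuki \cite{Song} studied this family up to the $3S$, $2D$ and $1F$ states. They replaced the linear potential $br$ of the Godfrey-Isgur (GI) model \cite{GI} by $b(1-e^{-\mu r})/\mu$ and fitted $\mu=0.03$ GeV, which lowered the higher masses by up to about 100 MeV. The screening function and its parameters are choices, however. It is natural to ask what the measured masses imply for the higher states when no such choice is made.

In this work we obtain such consequences for the spin-averaged spectrum. We keep the relativistic kinetic energy exactly and assume only that the potential is increasing and concave. The static potential of QCD has both properties \cite{Bachas}. We prove one inequality for orbital excitations and one for radial excitations. Together they bound every higher level by an explicit linear combination of the $1P$ and $1D$ masses.

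Section~\ref{sec2} reviews earlier work. Section~\ref{sec3} states and proves the inequalities, and Sect.~\ref{sec4} applies them to the charmed multiplets. Section~\ref{sec5} is a summary.

\section{Status of the higher charmed mesons}\label{sec2}

\subsection{Model calculations}

Reference \cite{Song} favored $3^3S_1$ for $D_J^*(3000)$, and $3^1S_0$ or $1F(3^+)$ for $D_J(3000)$. A recent global refit of the same screened model gives $\mu=0.078$ GeV for mesons with a heavy quark, and moves $D(3^3S_1)$ from 3015 to 2958 MeV \cite{Huang}. Ni, Wu and Zhong \cite{Ni} included coupled channels explicitly and found that no $3S$, $2P$, $2D$ or $1F$ state explains the signals near 3 GeV consistently. The $D_2^*(3000)$ has mostly been tested as a $2P$ or $1F$ state (see Ref.~\cite{Ni}), while Ref.~\cite{Wang} proposed $3P$ or $2F$. Predictions for the spin-averaged $1F$ mass range from 3014 MeV \cite{Ni} to 3145 MeV \cite{EFG}.

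\subsection{Exact results}

For the Schr\"odinger equation much is known without fixing the potential. Baumgartner, Grosse and Martin proved $M_{n+1,L}\le M_{n,L+2}$ for potentials concave in $r^2$ \cite{BGM}. Inequalities between successive orbital gaps, and convexity properties of the wave functions, are also known \cite{CMS,GM}. These results are the closest to ours. Their proofs use the radial differential equation, which is not available for the nonlocal operator $\sqrt{p^2+m^2}$ needed for a light quark.

For that operator, Hall, Lucha and Sch\"oberl \cite{HLS} used concavity in $r^2$ to bound each eigenvalue from above. Their bounds require the potential and the quark masses as input. To our knowledge, the relations among the eigenvalues themselves given below are new for relativistic kinematics.

\section{Mass spectrum}\label{sec3}

\subsection{Hamiltonian and results}

We consider
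\begin{equation}
H=T(p)+V(r),\qquad T=E_1+E_2,\qquad E_i=\sqrt{p^2+m_i^2},\qquad m_i>0. \label{H}
\end{equation}
For $0<\beta\le2$, we say that $V$ is in the class $\mathcal C_\beta$ if it is a nondecreasing concave function of $r^\beta$ and $V\ge-\kappa/r-\mathrm{const}$ for some $\kappa<4/\pi$. The last condition keeps $H$ bounded below \cite{Herbst}. Every $\mathcal C_\beta$ is contained in $\mathcal C_2$.

The class $\mathcal C_1$ contains the Cornell potential and all its increasing concave screenings, whether exponential or flattened at some radius. The class $\mathcal C_2$ also contains the smeared potentials of Refs.~\cite{GI,Song,Huang}. To see this, note that their running Coulomb term is a positive combination of the functions $-\mathrm{erf}(\gamma r)/r=-\frac{2}{\sqrt\pi}\int_0^\gamma e^{-u^2r^2}du$, and that
\begin{equation}
e^{-yz}=\int_0^\infty\frac{y\,d\tau}{2\sqrt\pi\,\tau^{3/2}}\,e^{-y^2/4\tau}\,e^{-\tau z^2},\qquad y>0,\ z\ge0. \label{sub}
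\end{equation}
The screened potential is thus a constant minus a positive superposition of Gaussians in $r$. Such a function is increasing and concave in $r^2$, and Gaussian smearing preserves this form. The unscreened case is the limit $\mu\to0$.

Let $M_{n,L}$, $n=0,1,\dots$, be the levels with orbital angular momentum $L$, defined by the min-max principle. For example, $M(1D)=M_{0,2}$ and $M(2P)=M_{1,1}$. The orbital gaps are $\delta_L=M_{0,L+1}-M_{0,L}$.

\medskip\noindent{\bf Theorem 1.} {\it If $V\in\mathcal C_\beta$, then for all quark masses and all $L\ge1$,}
\begin{equation}
\delta_L\le\rho_L\,\delta_{L-1},\qquad \rho_L=\sqrt{\frac{2L+1+\beta}{2L+3}}. \label{th1}
\end{equation}

\noindent{\bf Theorem 2.} {\it If $V\in\mathcal C_2$, then for all quark masses and all $n,L\ge0$,}
\begin{equation}
M_{n,L}\le M_{0,L+2n}. \label{th2}
\end{equation}

Iterating Eq.~(\ref{th1}) and using Eq.~(\ref{th2}), we find for every level with $N=2n+L\ge3$
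\begin{equation}
M_{n,L}\le M(1D)+\big[M(1D)-M(1P)\big]\sum_{j=2}^{N-1}\rho_2\rho_3\cdots\rho_j . \label{master}
\end{equation}

The scope of Eq.~(\ref{H}) should be kept in mind. Hyperfine, tensor and spin-orbit terms are traceless on each multiplet, so $M_{n,L}$ is the $(2J+1)$-weighted mean mass to first order in these terms. Their higher-order effects are not covered by the theorems. Neither are explicit threshold effects or the momentum-dependent factor which the GI model attaches to the Coulomb term.

\subsection{Preliminaries}

It is enough to treat regular potentials. Let $V_\epsilon(r)$ be the average of $V((r^\beta+u)^{1/\beta})$ over a smooth probability density supported in $\epsilon<u<2\epsilon$. Then $V_\epsilon$ is in $\mathcal C_\beta$, is bounded below, and is a smooth function of $r^\beta\ge0$ with bounded derivatives. Also $0\le V_\epsilon-V\le\mathrm{const}\,(1+1/r)$ for $\epsilon<1$, and $V_\epsilon\to V$ pointwise. Dominated convergence on finite-dimensional trial spaces shows that all min-max levels converge. We therefore replace $V$ by $V_\epsilon$.

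Each $M_{n,L}$ is either a discrete eigenvalue or equal to the threshold $m_1+m_2+V(\infty)$, which no min-max level exceeds. Equation (\ref{th1}) is trivial if $M_{0,L}$ is at threshold, and so is Eq.~(\ref{th2}) if $M_{0,L+2n}$ is. We may thus assume that these two levels are bound states. Their wave functions decay exponentially \cite{Carmona}.

We shall trade angular momentum for dimension. Let $Y_\ell$ be a homogeneous harmonic polynomial of degree $\ell$ on $\mathbb R^k$. By Bochner's identity \cite{SW}, the Fourier transform of $Y_\ell(\bm r)f(r)$ is $(-i)^\ell Y_\ell(\bm p)\hat f(p)$, where $\hat f$ is the transform of $f$ as a radial function on $\mathbb R^{k+2\ell}$. Hence the $M_{n,L}$ are the levels of $H$ on radial functions in
\begin{equation}
d=2L+3
\end{equation}
dimensions. In the same $\mathbb R^d$, the functions $r_if(r)$ give the levels $M_{n,L+1}$.

\subsection{Orbital excitations}

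We prove Theorem 1 by estimating both gaps in the same state. Let $\chi$ be the normalized radial ground state in $\mathbb R^d$, $d\ge5$, with eigenvalue $M_{0,L}$. Brackets denote expectation values in $\chi$. Define
\begin{equation}
v(p)=T'(p),\qquad K(p)=p\,v(p),\qquad J(p)=p\int_0^1t^{d-2}\,v(tp)\,dt .
\end{equation}
The function $v$ is increasing, $v/p$ is decreasing, and $J'=v-(d-2)J/p$. Stationarity of the energy under dilations gives the virial theorem \cite{virial},
\begin{equation}
\av{rV'}=\av K. \label{vir}
\end{equation}

{\it The gap below.} Write $\bm r=(\bm r',\bm r'')\in\mathbb R^{d-2}\times\mathbb R^2$, and likewise for $\bm p$. For each fixed $\bm r''$, the function $\chi$ is radial in $\bm r'$, so it is a trial function for $M_{0,L-1}$. Integrating the variational inequality over $\bm r''$ gives
\begin{equation}
M_{0,L-1}\le\av{T(|\bm p'|)+V(|\bm r'|)} . \label{slice}
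\end{equation}
In a spherically symmetric distribution, $t=|\bm r'|/r$ is independent of $r$ and has density $(d-2)t^{d-3}$ on $[0,1]$. The same holds in momentum space. For $f=T$ or $V$, integration by parts gives
\begin{equation}
f(z)-(d-2)\int_0^1t^{d-3}f(tz)\,dt=z\int_0^1t^{d-2}f'(tz)\,dt .
\end{equation}
Concavity in $r^\beta$ means that $V'(tr)\ge t^{\beta-1}V'(r)$. Subtracting Eq.~(\ref{slice}) from $M_{0,L}=\av{T+V}$ and using Eq.~(\ref{vir}), we obtain
\begin{equation}
\delta_{L-1}\ge\av J+\frac{\av K}{d-2+\beta}\ge2\sqrt{\frac{\av J\av K}{d-2+\beta}} . \label{low}
\end{equation}

{\it The gap above.} As in the nonrelativistic argument of Bertlmann and Martin \cite{BM}, we use $r_i\chi$ as trial functions for $M_{0,L+1}$. Summing over $i$ gives
\begin{equation}
\delta_L\av{r^2}\le\frac12\sum_i\av{[r_i,[H,r_i]]}=\frac12\av{\Delta_pT}. \label{trk}
\end{equation}
For a real vector field $\bm F(\bm p)$, integration by parts and the Schwarz inequality give
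\begin{equation}
\av{\nabla_p\cdot\bm F}^2\le4\av{r^2}\av{\bm F^2}. \label{unc}
\end{equation}
We use this twice. With $\bm F=\nabla_pT$, Eq.~(\ref{trk}) becomes
\begin{equation}
\delta_L\le\sqrt{\av{v^2}/\av{r^2}} . \label{a}
\end{equation}
The second choice, $\bm F=\sqrt{2J}\,\bm p/p$, is designed to match Eq.~(\ref{low}). With $g=\sqrt{v/p}$, the inequality of arithmetic and geometric means gives
\begin{equation}
\nabla_p\cdot\bm F=\frac{J'+2(d-1)J/p}{\sqrt{2J}}=\frac{v+d\,J/p}{\sqrt{2J}}\ge\sqrt{2d}\;g .
\end{equation}
Equation (\ref{unc}) then yields
\begin{equation}
\av{r^2}\ge\frac{d\,\av g^2}{4\av J}. \label{b}
\end{equation}
Now $g$ decreases with $p$, while $K$ and $Kg=p^{1/2}v^{3/2}$ increase. An increasing and a decreasing function have nonpositive covariance, so
\begin{equation}
\av{v^2}=\av{Kg\cdot g}\le\av{Kg}\av g\le\av K\av g^2 . \label{c}
\end{equation}
Equations (\ref{a}), (\ref{b}) and (\ref{c}) combine to
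\begin{equation}
\delta_L\le2\sqrt{\frac{\av J\av K}{d}} . \label{up}
\end{equation}
The unknown product $\av J\av K$ cancels between Eqs.~(\ref{low}) and (\ref{up}). This proves Theorem 1.

\subsection{Radial excitations}

In this subsection $\beta=2$, radial functions are regarded as functions of $x=r^2$, and a prime means $d/dx$. A positive function is log-convex if its logarithm is convex in $x$. Products of log-convex functions are log-convex. By H\"older's inequality, so are sums and integrals with positive weights.

We first show that ground states are log-convex. We then show that log-convexity is what a polynomial trial space needs.

\medskip\noindent{\bf Lemma 1.} {\it In any dimension $D$, the operators $e^{\tau\Delta}$ and $e^{-yE_i}$, with $\tau,y>0$, map bounded log-convex functions to bounded log-convex functions.}

\smallskip\noindent{\it Proof.} The series for the radial heat kernel, which is the Poisson expansion of the noncentral chi-square distribution, reads
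\begin{equation}
(e^{\tau\Delta}f)(x)=e^{-\xi}S(\xi),\qquad S(\xi)=\sum_{k\ge0}c_k\frac{\xi^k}{k!},\qquad c_k=\frac1{\Gamma(a)}\int_0^\infty u^{a-1}h(u)\,du .
\end{equation}
Here $\xi=x/4\tau$, $a=D/2+k$, and $h(u)=e^{-u}f(4\tau u)$ is log-convex.

A classical sign-change argument (cf.\ Ref.~\cite{KPB}) gives $c_{k+1}^2\le c_kc_{k+2}$. Choose $h_0=Ce^{-\lambda u}$ with the same $c_k$ and $c_{k+1}$ as $h$. Then $u^{a-1}(h-h_0)$ is orthogonal to all linear functions. So either $h=h_0$, or $h-h_0$ changes sign at least twice. In the second case, convexity of $\ln(h/h_0)$ forces the pattern $+,-,+$, with sign changes at some $u_1<u_2$. Therefore
\[
\int_0^\infty u^{a+1}(h-h_0)\,du=\int_0^\infty u^{a-1}(u-u_1)(u-u_2)(h-h_0)\,du\ge0 .
\]
In both cases $c_{k+2}\ge C\lambda^{-a-2}=c_{k+1}^2/c_k$.

The Schwarz inequality for the series now gives $(dS/d\xi)^2\le S\,d^2S/d\xi^2$, so $e^{\tau\Delta}f$ is log-convex. By Eq.~(\ref{sub}) with $z=E_i$, the operator $e^{-yE_i}$ is a positive superposition of the $e^{\tau\Delta}$ with finite total weight. \hfill$\square$

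\medskip\noindent{\bf Lemma 2.} {\it In any dimension in which $H$ has a bound state, it has a log-convex radial ground state.}

\smallskip\noindent{\it Proof.} We use the Trotter formula in the way Brascamp and Lieb did for log-concavity \cite{BL}. The function $e^{-\tau V}$ is bounded and log-convex. By Lemma 1, $(e^{-\tau T/k}e^{-\tau V/k})^kf$ is log-convex for $f=e^{-x}$. A nonzero $L^2$ limit of log-convex functions is log-convex, since a subsequence converges almost everywhere. Hence $e^{-\tau H}f$ is log-convex.

Let $M$ be the lowest eigenvalue. As $\tau\to\infty$, $e^{-\tau(H-M)}f$ converges to the projection of $f$ on the ground states. This projection is nonzero, because $e^{-\tau H}$ preserves positivity and so has a nonnegative ground state. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it Let $s>1$. Let $w$ be smooth and log-convex on $[0,\infty)$, and rapidly decreasing together with its derivatives. Then every real polynomial $P$ of degree at most $n$ satisfies}
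\begin{equation}
q_n[P]\equiv\int_0^\infty x^{s-1}\big(x\,w\,P'^2+n\,w'P^2\big)\,dx\le0 . \label{q}
\end{equation}

\noindent{\it Proof.} We use induction on $n$. The case $n=0$ is trivial. Write $w=e^{-W}$, so that $W''\le0$ and $0\le W'\le W'(0)$. Introduce the scalar product $(f_1,f_2)=\int_0^\infty x^{s-2}wf_1f_2\,dx$ and the operators
\begin{equation}
A=x\frac d{dx}-n,\qquad A^\dagger=-x\frac d{dx}-(n+s-1)+xW',\qquad[A,A^\dagger]=xW'+x^2W'' .
\end{equation}
Boundary terms vanish because $s>1$. With $\Lambda=n(n+s-1)$, one integration by parts gives, for any polynomial $G$,
\begin{equation}
\|AG\|^2=\Lambda\|G\|^2+q_n[G]. \label{id1}
\end{equation}
Adding $(G,[A,A^\dagger]G)$ and using $wW'=-w'$, we find
\begin{equation}
\|A^\dagger G\|^2=\Lambda\|G\|^2+q_{n-1}[G]+\int_0^\infty x^swW''G^2\,dx . \label{id2}
\end{equation}
Take $G=AP$. Since $A$ annihilates $x^n$, the degree of $G$ is at most $n-1$. The last two terms of Eq.~(\ref{id2}) are then nonpositive, and
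\[
\|G\|^2=(A^\dagger G,P)\le\sqrt\Lambda\,\|G\|\,\|P\| .
\]
Thus $\|AP\|^2\le\Lambda\|P\|^2$. By Eq.~(\ref{id1}) this is $q_n[P]\le0$. \hfill$\square$

\medskip
We can now prove Theorem 2. Put $s=L+3/2$. In $2s$ dimensions the radial measure is proportional to $x^{s-1}dx$, and the radial Laplacian is $\Delta_s=4(x\partial_x^2+s\partial_x)$. Note that $\Delta_{s+2n}=\Delta_s+8n\partial_x$.

Let $\chi$ be the log-convex ground state in $2(s+2n)$ dimensions, with eigenvalue $M=M_{0,L+2n}$. A tilde marks operators acting in that dimension. Exponential decay and iteration of $\chi=\tilde T^{-1}(M-V)\chi$ show that $\chi$ is smooth and rapidly decreasing with all its derivatives. Our trial functions in $2s$ dimensions are $P\chi$, with $P$ a real polynomial of degree at most $n$.

To make the kinetic energy local we add a coordinate $y>0$, a standard device for square-root operators \cite{CS}. At each momentum,
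\[
\int_0^\infty\big(|\partial_y\hat u|^2+E_i^2|\hat u|^2\big)\,dy\ge-E_i\int_0^\infty\partial_y|\hat u|^2\,dy=E_i|\hat u|^2_{y=0}.
\]
So every smooth, rapidly decreasing real $u(x,y)$ with $u(x,0)=P\chi$ satisfies
\begin{equation}
\av{P\chi|E_i|P\chi}\le\int_0^\infty\!dy\int_0^\infty\!dx\,x^{s-1}\big[(\partial_yu)^2+4x\,u'^2+m_i^2u^2\big]. \label{ext}
\end{equation}
Choose $u=P\chi_i$ with $\chi_i=e^{-y\tilde E_i}\chi$. This function obeys $\partial_y^2\chi_i=(m_i^2-\Delta_{s+2n})\chi_i$. Integrating by parts in $y$ and in $x$, respectively, we get
\begin{align}
\int_0^\infty\big[(\partial_y\chi_i)^2+m_i^2\chi_i^2\big]dy&=\chi\,\tilde E_i\chi+\int_0^\infty\chi_i\,\Delta_{s+2n}\chi_i\,dy,\\
4\int_0^\infty x^s\big[(P\chi_i)'\big]^2dx&=\int_0^\infty x^{s-1}\big[4xP'^2\chi_i^2-P^2\chi_i\,\Delta_s\chi_i\big]dx .
\end{align}
When these are inserted in Eq.~(\ref{ext}), the two Laplacians leave only $8nP^2\chi_i\chi_i'=4nP^2(\chi_i^2)'$. We sum over $i$, add the potential, and use $(\tilde T+V-M)\chi=0$. The result is
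\begin{equation}
\av{P\chi|H-M|P\chi}\le4\,q_n[P],\qquad w(x)=\sum_{i=1,2}\int_0^\infty\chi_i(x,y)^2\,dy . \label{final}
\end{equation}
The weight $w$ is log-convex by Lemmas 1 and 2. It is smooth and rapidly decreasing because $m_i>0$. By Lemma 3, the right side of Eq.~(\ref{final}) is nonpositive. Hence $H\le M$ on a space of dimension $n+1$, and the min-max principle gives $M_{n,L}\le M$. This proves Theorem 2.

\subsection{Sharpness}

For $V=\epsilon r^2$ with $\epsilon\to0$, the excitation energies approach those of the harmonic oscillator. Equation (\ref{th1}) with $\beta=2$ and Eq.~(\ref{th2}) then become equalities to leading order, so both are sharp in $\mathcal C_2$.

For $V=\epsilon r$ the same limit gives the operator $-\Delta+r$, up to a scale. Its tabulated lowest levels for $L=1,2,3$ are $3.3613$, $4.2482$ and $5.0509$ \cite{HLS2}, so $\delta_2/\delta_1=0.905$. Theorem 1 gives $\sqrt{6/7}=0.926$. The optimal constant for $\mathcal C_1$ lies between these two numbers. For charmed mesons the difference amounts to 7 MeV in the $1F$ bound.

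\section{Application to the charmed multiplets}\label{sec4}

\subsection{$1P$, $2S$ and $1D$ states}

The $D$ and $D^*$ masses and Table~\ref{data} give the spin averages
\begin{equation}
M(1S)=1973\ \mathrm{MeV},\quad M(1P)=2429\pm2\ \mathrm{MeV},\quad M(2S)=2608\pm9\ \mathrm{MeV}.
\end{equation}
The three known $1D$ states average to $2761\pm5$ MeV. The missing $2^-$ state carries one quarter of the weight. We assign it the same mass with an assumed uncertainty of 40 MeV, which exceeds the whole observed spread of the multiplet. Then
\begin{equation}
M(1D)=2761\pm11\ \mathrm{MeV}.
\end{equation}
The data satisfy both theorems: $\delta_1/\delta_0=332/456=0.73<\sqrt{4/5}$, and $M(2S)<M(1D)$. Table~\ref{bounds} lists the resulting limits on the higher multiplets. They take the listed resonance masses at face value, and Eq.~(\ref{master}) shows how they move if the broad $1P$ states are placed elsewhere.

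\begin{table}[htbp]
\caption{Upper limits from Eq.~(\ref{master}) and spin averages of published predictions, in MeV. The errors come from the input masses. The GI values are those listed in Ref.~\cite{Song}. Q and UQ denote the quenched and unquenched results of Ref.~\cite{Ni}.}\label{bounds}
\begin{tabular}{lccccccc}
\toprule
Multiplet & Limit in $\mathcal C_1$ & Limit in $\mathcal C_2$ & GI & Ref.~\cite{Song} & Ref.~\cite{EFG} & Q & UQ\\ \midrule
$1F$ & $3069\pm22$ & $3093\pm23$ & 3123 & 3046 & 3145 & 3065 & 3014\\
$2P$ & $3069\pm22$ & $3093\pm23$ & 2948 & 2874 & 2987 & 2930 & 2832\\
$3S$ & $3359\pm32$ & $3426\pm34$ & 3100 & 3005 & 3088 & 3083 & 3041\\
$2D$ & $3359\pm32$ & $3426\pm34$ & 3229 & 3131 & 3293 & 3191 & 3112\\
$1G$ & $3359\pm32$ & $3426\pm34$ & & & & & \\
$1H$, $2F$, $3P$ & $3635\pm41$ & $3758\pm45$ & & & & & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{$1F$ and $2P$ states}

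For every $V\in\mathcal C_1$ we have
\begin{equation}
M(2P)\le M(1F)\le M(1D)+\sqrt{\tfrac67}\,\big[M(1D)-M(1P)\big]=3069\pm22\ \mathrm{MeV}. \label{1F}
\end{equation}
We draw three conclusions.
\begin{enumerate}
\item The limit is only 23 MeV above the $1F$ mass of Ref.~\cite{Song}, which is 77 MeV below the GI value. For Hamiltonians of the form (\ref{H}) with $V\in\mathcal C_1$, most of this lowering is thus required by the $1P$ and $1D$ data, whatever the screening function.
\item The $1F$ masses of the GI model and of Ref.~\cite{EFG} exceed the limit by 54 and 76 MeV. No potential in $\mathcal C_1$ and no choice of quark masses in Eq.~(\ref{H}) reproduces these values together with the $1P$ and $1D$ masses within the quoted errors.
\item The $D_2^*(3000)$ lies $145\pm61$ MeV above the limit. In the five calculations of Table~\ref{bounds}, the $2^+$ state lies at most 30 MeV above the $1F$ average and at most 70 MeV above the $2P$ average. Both assignments are therefore disfavored, although the experimental error is too large to exclude them. The $3P$ and $2F$ assignments of Ref.~\cite{Wang} are allowed.
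\end{enumerate}

The spectrum of Ref.~\cite{Song} includes the spin-dependent and momentum-dependent terms omitted from Eq.~(\ref{H}). It nevertheless obeys our inequalities. Its orbital gaps are 459, 335 and 271 MeV, and its $2S$ and $2P$ levels lie below its $1D$ and $1F$ levels, respectively.

\subsection{$3S$, $2D$ and higher states}

The $3S$ and $2D$ multiplets lie no higher than $1G$, and all three lie below $3359\pm32$ MeV in $\mathcal C_1$. For large $N=2n+L$ the limit grows as $N^{3/4}$. The limits on radial excitations are well above the model values, and they do not decide among the proposed assignments of $D_J(3000)$ and $D_J^*(3000)$. They do correlate these assignments. If the two structures belong to a $2P$ multiplet centered near 3.0 GeV, Eq.~(\ref{1F}) confines the $1F$ average to about $3.00$--$3.07$ GeV.

\section{Summary}\label{sec5}

We have proved two mass inequalities for the semirelativistic quark model, valid for all quark masses and all increasing concave potentials with a subcritical Coulomb singularity. For a potential concave in $r$, each orbital gap is at most $\sqrt{(2L+2)/(2L+3)}$ times the preceding one. For a potential concave in $r^2$, the gaps never increase and $M_{n,L}\le M_{0,L+2n}$. The measured $1P$ and $1D$ masses then bound every higher spin-averaged level, with no fitted parameter and no assumed screening function.

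The bounds are one-sided and do not address fine structure or decay widths. Whether the stronger nonrelativistic ordering $M_{n+1,L}\le M_{n,L+2}$ holds for Eq.~(\ref{H}) when $n\ge1$ is not settled here.

The most useful test is a measurement of the $1F$ multiplet at LHCb or Belle II. A spin average significantly above 3.1 GeV could not be accommodated by any potential in $\mathcal C_2$, and would require dynamics beyond Eq.~(\ref{H}). The same inequalities apply to the $D_s$, $B$, $B_s$ and $B_c$ families.

\end{document}
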